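\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\s{\sigma}
\def\S{\Sigma}
\def\L{\Lambda}
\def\l{\lambda}
\def\t{\theta}
\def\vt{\vartheta}
\def\vp{\varphi}
\def\wh{\widehat}
\def\BC{{\mathbb C}}
\def\BR{{\mathbb R}}
\DeclareMathOperator{\ran}{ran}
\newcommand{\col}[2]{\begin{bmatrix}#1\\#2\end{bmatrix}}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Cy}[Tm]{Corollary}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Pn}[Tm]{Proposition}
\numberwithin{equation}{section}

\title{Short proofs of the explicit formulas for discrete skew
selfadjoint canonical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaashoek and Sakhnovich expressed the fundamental solution of a
discrete skew selfadjoint canonical system through three parameter
matrices. From this formula they solved the direct and inverse
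problems for rational Weyl functions and built solutions of the
isotropic Heisenberg magnet model. Shorter, self-contained proofs of
these theorems are given. The fundamental solution is obtained by
subtracting two linear relations for the state of an input-output
system. One determinant then yields both the spectrum of the spin
matrices and the uniqueness of the Weyl function, and the spin
matrices are read off from the Weyl function at a single point.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The subject of this note is the discrete counterpart
\begin{equation}\label{sys}
W_{n+1}(\l)=\Big(I-\frac{i}{\l}S_n\Big)W_n(\l),\quad W_0(\l)=I,
\qquad S_n=S_n^*=S_n^{-1}\quad(n\ge0)
\end{equation}
of the skew selfadjoint Dirac (Zakharov--Shabat) system. All matrices
in \eqref{sys} have order $2m$. One calls $\{S_n\}$ a \emph{spin
sequence} and $W_n$ the \emph{fundamental solution}. A \emph{Weyl
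function} is an $m\times m$ matrix function $\vp$, meromorphic in a
half plane $\Im\l<-\delta<0$, such that outside a discrete set
\begin{equation}\label{weyl}
\sum_{n=0}^\infty\Big\|W_n(\l)\col{\vp(\l)}{I_m}\Big\|^2<\infty .
\end{equation}
Our aim is to give simpler proofs of the theorems of Kaashoek and
Sakhnovich \cite{KS} on this system. The theorems keep the numbers
they have in the arXiv version of \cite{KS}. Throughout, $\l-A$ means
$\l I-A$, $A^{-*}$ means $(A^*)^{-1}$, $\s(A)$ is the spectrum,
$\BC_\pm$ are the open upper and lower half planes, and
$J=\mathrm{diag}\{I_m,-I_m\}$.

The \emph{parameter matrices} are two $N\times N$ matrices $\a$ and
$\S_0=\S_0^*$, with $\det\a\ne0$, and a matrix $\L_0=[\t_1\ \ \t_2]$
with $N\times m$ blocks, subject to
\begin{equation}\label{id0}
\a\S_0-\S_0\a^*=i\L_0\L_0^*.
\end{equation}
They generate the sequences
\begin{equation}\label{rec}
\L_{n+1}=\L_n+i\a^{-1}\L_nJ,\qquad
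\S_{n+1}=\S_n+\a^{-1}(\S_n+\L_nJ\L_n^*)\a^{-*}
\end{equation}
and, as long as the inverses exist, they \emph{determine}
\begin{gather}
S_n=J+\L_n^*\S_n^{-1}\L_n-\L_{n+1}^*\S_{n+1}^{-1}\L_{n+1},\label{spin}\\
w_n(\l)=I+i\L_n^*\S_n^{-1}(\l-\a)^{-1}\L_n.\label{w}
\end{gather}
We allow $N=0$, in which case $S_n=J$ and $w_n=I$. The basic result is
the following.

\begin{Tm}\label{T1}
Suppose that the parameter matrices give $\det\S_n\ne0$ for $0\le n\le
M$. Then for $0\le n<M$ the matrix $S_n$ in \eqref{spin} is unitarily
equivalent to $J$, so that $S_n=S_n^*=S_n^{-1}$, and
\begin{equation}\label{fund}
W_n(\l)=w_n(\l)\Big(I-\frac{i}{\l}J\Big)^nw_0(\l)^{-1}
\qquad(0\le n\le M).
\end{equation}
\end{Tm}

A pair $\{A,B\}$ is \emph{full range} if the columns of $B,AB,A^2B,\dots$
span the whole space. This notion supplies a sufficient condition for
the invertibility of all $\S_n$.

\begin{Pn}\label{P2}
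Let $\a$, $\L_0$ and $\S_0>0$ satisfy \eqref{id0}. Then
$\s(\a)\subset\BC_+\cup\BR$, and $\s(\a)\subset\BC_+$ if $\{\a,\t_1\}$
is full range. If this pair is full range, or if $0,i\notin\s(\a)$,
then for all $n\ge0$ we have $\S_n>0$ and
\begin{equation}\label{id}
\a\S_n-\S_n\a^*=i\L_n\L_n^*.
\end{equation}
\end{Pn}

\begin{Dn}
Parameter matrices are \emph{positive} if $\S_n>0$ for all $n\ge0$.
The triple $\a,\t_1,\t_2$ is \emph{admissible} if \eqref{id0} holds
with $\S_0=I$ and both $\{\a,\t_1\}$ and $\{\a,\t_2\}$ are full range.
Spin sequences determined by admissible triples form the class FG.
\end{Dn}

By Proposition \ref{P2}, admissible triples give positive parameter
matrices. So the next two theorems contain the solutions of the direct
and inverse problems in the class FG.

\begin{Tm}\label{T4}
A system \eqref{sys} determined by positive parameter matrices has
exactly one Weyl function, namely
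\begin{equation}\label{phi}
\vp(\l)=i\t_1^*\S_0^{-1}(\l-\b)^{-1}\t_2,\qquad
\b=\a-i\t_2\t_2^*\S_0^{-1}.
\end{equation}
It satisfies \eqref{weyl} at every point of the half plane
$\Im\l<-\frac12$ that is not a pole of $\vp$.
\end{Tm}

Every strictly proper rational $m\times m$ matrix function can be
written as
\begin{equation}\label{real}
\vp(\l)=i\vt_1^*(\l-\g)^{-1}\vt_2.
\end{equation}
Such a realization is \emph{minimal} if the order $N$ of $\g$ is the
least possible.

\begin{Tm}\label{T5}
Let \eqref{real} be a minimal realization. Then the equation
\begin{equation}\label{ric}
\g X-X\g^*=i(X\vt_1\vt_1^*X-\vt_2\vt_2^*)
\end{equation}
has exactly one solution $X>0$. The formulas
\begin{equation}\label{triple}
\t_1=X^{1/2}\vt_1,\quad \t_2=X^{-1/2}\vt_2,\quad
\b=X^{-1/2}\g X^{1/2},\quad \a=\b+i\t_2\t_2^*
\end{equation}
define an admissible triple $\a,\t_1,\t_2$, and the system it
determines has the Weyl function $\vp$. No other spin sequence in FG,
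and more generally no other spin sequence determined by positive
parameter matrices, has this Weyl function.
\end{Tm}

For $m=1$, \eqref{sys} is the auxiliary linear system of the isotropic
Heisenberg magnet (IHM) model \cite{Skl,FT}. Writing
\begin{equation}\label{pauli}
S_n=[\vec S_n],\qquad
[\vec s\,]:=\begin{bmatrix}s^3&s^1-is^2\\ s^1+is^2&-s^3\end{bmatrix}
\quad(\vec s\in\BR^3),
\end{equation}
and denoting $d/dt$ by a dot, the IHM equation reads
\begin{equation}\label{ihm}
\dot{\vec S}_n=2\vec S_n\wedge
\Big(\frac{\vec S_{n+1}}{k_{n+1}}+\frac{\vec S_{n-1}}{k_n}\Big),
\qquad k_n=1+\vec S_{n-1}\cdot\vec S_n .
\end{equation}
Theorem \ref{T41} below provides explicit solutions of \eqref{ihm}.

Functions of the form \eqref{w} go back to L.A.~Sakhnovich \cite{SaL},
and the continuous prototype of the theory is \cite{GKS}. In \cite{KS}
the one step identity behind Theorem \ref{T1} is expanded at infinity
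into an infinite family of matrix equalities. These are reduced to an
auxiliary identity, which is checked by repeated substitution. The
extension to rectangular Weyl functions \cite{FKKS} refers to that
computation, and \cite{Sa17} repeats it for a general initial system.
We know of no other proof. Here the same elementary consequences of
\eqref{rec} are used differently. They give two linear relations for
the state of the system with transfer function $w_n$, and the identity
follows by subtraction.

The other simplifications are as follows. The determinant of $w_n$
does not depend on $n$. This shows at once that $S_n$ is unitarily
equivalent to $J$, which in \cite{FKKS} takes rank formulas and a
perturbation of $\a$. It also replaces the growth estimates by which
\cite{KS} proves the uniqueness of the Weyl function. Uniqueness in
the inverse problem comes from a formula for $S_n$ in terms of $\vp$,
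without the state space similarity theorem. The theorem on Riccati
equations that \cite{KS} quotes from \cite{LR} is replaced by a short
direct argument. For the IHM model, the inductive computation of
$\dot\S_n$ and the computation of the derivative of $\L_n^*\S_n^{-1}$
are not needed.

Several ingredients are known. Lemma \ref{L1} is standard for
functions of the form \eqref{w}. Lemma \ref{L2} is proved by the
classical invariant subspace method \cite{Po,Ku,LR}. Identity
\eqref{pos} and the device of evaluating at $\l=\pm i$ occur in
\cite{KS}. Formula \eqref{recover} is in the spirit of the Schur
algorithm. A related result, for Weyl functions on an interval and
under nondegeneracy conditions, is the recovery of the system from
Taylor coefficients at one point in \cite{Sa06}. The location of poles
in Section \ref{S4} is the usual argument of the dressing method
\cite{ZS,Ci}. None of these works is used in the proofs.

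Section \ref{S1} collects what we need from system theory. Theorem
\ref{T1} is proved in Section \ref{S2}, and Proposition \ref{P2} and
Theorems \ref{T4} and \ref{T5} in Section \ref{S3}. Section \ref{S4}
treats the IHM model.

\section{Preliminaries on linear systems}\label{S1}

Let $\S=\S^*$ be invertible and let $\a\S-\S\a^*=i\L\L^*$. For
$\l\notin\s(\a)$ define the \emph{state} $x$ and the \emph{transfer
function} $w$ by
\begin{equation}\label{xw}
(\l-\a)\S x=\L,\qquad w=I+i\L^*x.
\end{equation}

\begin{La}\label{L1}
For $\l\notin\s(\a)$ we have
\begin{align}
(\l-\a^*)x&=\S^{-1}\L w,\label{state}\\
w^*w&=I+2(\Im\l)\,x^*\S x,\label{energy}\\
\det w&=\det(\l-\a^*)/\det(\l-\a).\label{det}
\end{align}
\end{La}
{\bf Proof.} The identity for $\S$ can be written as
\begin{equation}\label{pencil}
(\l-\a)\S+i\L\L^*=\S(\l-\a^*).
\end{equation}
Multiplying it by $x$ from the right gives \eqref{state}. By
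\eqref{state} and the adjoint of the first equality in \eqref{xw},
\[
w^*w=I+i\L^*x-ix^*\L w
=I+ix^*\S(\bar\l-\a^*)x-ix^*\S(\l-\a^*)x,
\]
which is \eqref{energy}. Finally, since $\det(I+AB)=\det(I+BA)$, we
have $\det w=\det\big(I+i\L\L^*\S^{-1}(\l-\a)^{-1}\big)$, and
\eqref{pencil} gives \eqref{det}. $\Box$

\medskip
We use two simple facts about full range pairs. First, if $\{A,B\}$ is
full range, so is $\{A+BK,B\}$, because $A$ and $A+BK$ have the same
invariant subspaces containing $\ran B$. Second, if \eqref{real} is
minimal, then $\{\g,\vt_2\}$ and $\{\g^*,\vt_1\}$ are full range.
Otherwise the restriction of $\g$ (or of $\g^*$) to the span in
question would give a smaller realization of $\vp(\l)$ (or of
$\vp(\bar\l)^*$).

\begin{La}\label{L2}
If $\{\g,\vt_2\}$ and $\{\g^*,\vt_1\}$ are full range, then
\eqref{ric} has exactly one solution $X>0$.
\end{La}
{\bf Proof.} Consider, for $u(s),v(s)\in\BC^N$, the equation
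\[
\col{u}{v}'=H\col{u}{v},\qquad
H=\begin{bmatrix}i\g^*&-\vt_1\vt_1^*\\-\vt_2\vt_2^*&i\g\end{bmatrix}.
\]
Equation \eqref{ric} says precisely that the graph $\{v=Xu\}$ is
$H$-invariant. Along any solution,
\[
(u^*v)'=-\|\vt_1^*v\|^2-\|\vt_2^*u\|^2 .
\]
If the right side vanishes on an interval, then $u'=i\g^*u$ and
$v'=i\g v$ there. Differentiation gives $\vt_2^*(\g^*)^ku=0$ and
$\vt_1^*\g^kv=0$ for all $k\ge0$, so $u=v=0$. Hence along a nonzero
solution every increment of $u^*v$ is real and strictly negative.

It follows that $H$ has no eigenvalue on the imaginary axis, since an
eigenvector would give a solution with $u^*v$ constant. Thus
$\BC^{2N}=L_+\dotplus L_-$, where the spectral subspace $L_\pm$ of $H$
consists of the initial values of the solutions that vanish as
$s\to\pm\infty$. It also follows that $\pm u^*v>0$ on
$L_\pm\setminus\{0\}$. So the map $(u,v)\mapsto u$ is injective on both
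subspaces, and both must have dimension $N$. Therefore $L_+$ is the
graph of a matrix $X$, and $u^*Xu>0$ for all complex $u\ne0$. This $X$
is a positive definite solution.

The graph of any positive definite solution is $H$-invariant, hence
the sum of its intersections with $L_+$ and $L_-$. The second
intersection is zero, because $u^*v\ge0$ on the graph. So the graph is
$L_+$. $\Box$

\section{The formula for the fundamental solution}\label{S2}

{\bf Proof of Theorem \ref{T1}.} The matrices $\S_n$ are Hermitian by
\eqref{rec}. They satisfy \eqref{id}, whether or not they are
invertible: if \eqref{id} holds for $n$, then both
$\a\S_{n+1}-\S_{n+1}\a^*$ and $i\L_{n+1}\L_{n+1}^*$ equal
\[
i\L_n\L_n^*+i\a^{-1}\L_n\L_n^*\a^{-*}
+\L_nJ\L_n^*\a^{-*}-\a^{-1}\L_nJ\L_n^*.
\]
So Lemma \ref{L1} applies to $w_n$ and its state
$x_n=\S_n^{-1}(\l-\a)^{-1}\L_n$ for $n\le M$.

Let $n<M$ and put $D=\l-iJ$. Inserting \eqref{rec}, and using
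\eqref{id} in the second line, we get
\begin{gather}
\L_{n+1}D=(\l-\a)\L_{n+1}+(\a+\a^{-1})\L_n,\label{a}\\
i\L_{n+1}\L_n^*+\S_{n+1}\a^*=(\a+\a^{-1})\S_n.\label{b}
\end{gather}
Multiply \eqref{a} by $(\l-\a)^{-1}$ and apply \eqref{b}:
\[
\S_{n+1}x_{n+1}D=\L_{n+1}+(\a+\a^{-1})\S_nx_n
=\L_{n+1}w_n+\S_{n+1}\a^*x_n .
\]
Together with \eqref{state} this gives the two relations
\begin{equation}\label{two}
x_{n+1}D-\a^*x_n=\S_{n+1}^{-1}\L_{n+1}w_n,\qquad
(\l-\a^*)x_n=\S_n^{-1}\L_nw_n .
\end{equation}
Multiply the first by $i\L_{n+1}^*$ and the second by $i\L_n^*$, and
subtract. Since $\L_{n+1}^*\a^*+\L_n^*(\l-\a^*)=D\L_n^*$ by
\eqref{rec}, the result is
\[
i\L_{n+1}^*x_{n+1}D-iD\L_n^*x_n=i(J-S_n)w_n .
\]
The left side is $w_{n+1}D-Dw_n$. Hence
\begin{equation}\label{step}
w_{n+1}(\l)\,(\l-iJ)=(\l-iS_n)\,w_n(\l)\qquad(\l\notin\s(\a)).
\end{equation}
Dividing by $\l$ and iterating, we obtain \eqref{fund}. By \eqref{det},
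$\det w_{n+1}=\det w_n\not\equiv0$, so \eqref{step} also gives
$\det(\l-iS_n)=\det(\l-iJ)$. Being Hermitian, $S_n$ is therefore
unitarily equivalent to $J$. $\Box$

\section{Direct and inverse problems for the Weyl function}\label{S3}

{\bf Proof of Proposition \ref{P2}.} If $f^*\a=cf^*$ and $f\ne0$, then
\eqref{id0} gives
\[
2(\Im c)\,f^*\S_0f=\|\t_1^*f\|^2+\|\t_2^*f\|^2 .
\]
If $\{\a,\t_1\}$ is full range, then $\t_1^*f\ne0$. This proves both
claims about $\s(\a)$. So $\det\a\ne0$ under either hypothesis of the
last claim, and \eqref{id} was proved in Section \ref{S2}. The first
block of $\L_n$ is $\eta_n=(I+i\a^{-1})^n\t_1$, and \eqref{rec} and
\eqref{id} give
\begin{equation}\label{pos}
\a\S_{n+1}\a^*=(\a-i)\S_n(\a-i)^*+2\eta_n\eta_n^*.
\end{equation}
Suppose $\S_n>0$. Then the right side is nonnegative, and a vector $f$
in its kernel satisfies $f^*\a=if^*$ and $0=f^*\eta_n=2^nf^*\t_1$.
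Either hypothesis forces $f=0$. Thus $\S_{n+1}>0$. $\Box$

\medskip
From now on $E=[0\ \ I_m]^*$.

\medskip\noindent
{\bf Proof of Theorem \ref{T4}.} Let $\Im\l<-\frac12$. Then
$\l\notin\s(\a)$ and $|1+i/\l|<1<|1-i/\l|$. Assume first that $\l$ is
outside the finite set $Z=\s(\a^*)\cup\s(\b)$. By \eqref{energy} the
singular values of $w_n(\l)$ are at most $1$. By \eqref{det} their
product is a number $\rho>0$ independent of $n$. So they all lie in
$[\rho,1]$, and \eqref{fund} gives
\[
\rho\,\big\|(I-\tfrac{i}{\l}J)^nh\big\|\le\|W_nw_0h\|
\le\big\|(I-\tfrac{i}{\l}J)^nh\big\|\qquad(h\in\BC^{2m}).
\]
Consequently $\sum_n\|W_nf\|^2<\infty$ if and only if $f\in\ran w_0E$.

To identify this subspace, put $z=\S_0^{-1}(\l-\b)^{-1}\t_2$ and
$\kappa=I_m-i\t_2^*z$. The definition of $\b$ gives
$(\l-\a)\S_0z=\t_2\kappa=\L_0E\kappa$, that is, $z=x_0E\kappa$. Hence
\begin{equation}\label{graph}
w_0E\kappa=E\kappa+i\L_0^*z=\col{\vp}{I_m}.
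\end{equation}
The right side has rank $m$, so $\kappa$ is invertible and the columns
of \eqref{graph} span $\ran w_0E$. A subspace has at most one basis of
this form. Thus, for $\l\notin Z$, the matrix $\vp(\l)$ in \eqref{phi}
is the only one satisfying \eqref{weyl}. This proves existence and
uniqueness.

It remains to treat a point of $Z$ in the half plane at which $\vp$ is
analytic. By \eqref{fund} and \eqref{graph},
\begin{equation}\label{Y}
Y_n(\l):=W_n(\l)\col{\vp(\l)}{I_m}
=\Big(1+\frac{i}{\l}\Big)^nw_n(\l)E\kappa(\l).
\end{equation}
On a small circle around the point we therefore have $\|Y_n\|\le Cr^n$
with $r<1$. By the maximum principle the same bound holds at the
center. $\Box$

\medskip
The next lemma is the key to uniqueness in the inverse problem.

\begin{La}\label{L3}
In the setting of Theorem \ref{T4}, let $\Pi_n(\l)$ be the orthogonal
projection onto $\ran Y_n(\l)$. Then
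\begin{equation}\label{recover}
S_n=I-2\lim_{\l\to-i}\Pi_n(\l).
\end{equation}
\end{La}
{\bf Proof.} Take $\l=-i$, which is not in $\s(\a)$. Then $DE=0$, so
\eqref{step} gives $(I+S_n)w_nE=0$. If $w_nEg=0$, the first relation
in \eqref{two} gives $\a^*x_nEg=0$. Then $x_nEg=0$ and
$Eg=(w_n-i\L_n^*x_n)Eg=0$. Thus $w_n(-i)E$ has rank $m$, and by Theorem
\ref{T1} its range is all of $\ker(I+S_n)$.

The orthogonal projection onto $\ran w_n(\l)E$ is therefore continuous
at $-i$, with value $\frac12(I-S_n)$. By \eqref{Y} it equals
$\Pi_n(\l)$ in a punctured neighborhood of $-i$. $\Box$

\medskip\noindent
{\bf Proof of Theorem \ref{T5}.} By minimality, $\{\g,\vt_2\}$ and
$\{\g^*,\vt_1\}$ are full range, so Lemma \ref{L2} gives the claim
about $X$. Multiplying \eqref{ric} by $X^{-1/2}$ on both sides, we get
$\b-\b^*=i(\t_1\t_1^*-\t_2\t_2^*)$. Hence
\[
\a=\b+i\t_2\t_2^*=\b^*+i\t_1\t_1^*,\qquad
\a-\a^*=i(\t_1\t_1^*+\t_2\t_2^*).
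\]
The pairs $\{\b,\t_2\}$ and $\{\b^*,\t_1\}$ are similar to
$\{\g,\vt_2\}$ and $\{\g^*,\vt_1\}$, so they are full range. By the
two expressions for $\a$, so are $\{\a,\t_2\}$ and $\{\a,\t_1\}$. Thus
the triple is admissible. By Theorem \ref{T4} its Weyl function is
$i\t_1^*(\l-\b)^{-1}\t_2=\vp(\l)$.

Finally, $Y_n$ depends only on $\vp$ and $S_0,\dots,S_{n-1}$. So for
any positive parameter matrices with Weyl function $\vp$, formula
\eqref{recover} recovers $S_0,S_1,\dots$ in turn from $\vp$ alone.
$\Box$

\medskip
Theorems \ref{T4} and \ref{T5} have an immediate consequence. For
$i\notin\s(\a)$ it is obtained in \cite{KS} by a separate reduction of
the state space.

\begin{Cy}\label{C}
Every spin sequence determined by positive parameter matrices belongs
to FG.
\end{Cy}

\section{Application to the Heisenberg magnet}\label{S4}

Let $m=1$, and let the parameter matrices satisfy $\S_0>0$ and
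$i\notin\s(\a)$. By Proposition \ref{P2}, also $-i\notin\s(\a)$. Put
\[
P_\pm=\tfrac12(I\pm J),\quad a_\pm=(\a\mp i)^{-1},\quad
a=a_++a_-,\quad b=(\a^2+I)^{-1}.
\]
As in \cite{KS}, keep $\a$ fixed and let $\L_0$ and $\S_0$ evolve from
their given values at $t=0$ according to
\begin{align}
\dot\L_0&=-2(a_+\L_0P_++a_-\L_0P_-),\label{dL}\\
\dot\S_0&=-a\S_0-\S_0a^*-2b(\a T+T\a^*)b^*,\qquad T=\L_0J\L_0^*.
\label{dS}
\end{align}
The matrix $\S_0(t)$ stays Hermitian, and so it is positive definite
on an interval $|t|<\varepsilon$.

\begin{Tm}\label{T41}
For $|t|<\varepsilon$ the matrices $\a,\S_0(t),\L_0(t)$ are positive
parameter matrices. The spin sequence they determine belongs to FG,
and for all $n\ge1$ it satisfies $k_n>0$ and the IHM equation
\eqref{ihm}.
\end{Tm}
{\bf Proof.} Since $a_+-a_-=2ib$, equation \eqref{dL} reads
$\dot\L_0=-a\L_0-2ib\L_0J$. It follows that both $Q=i\L_0\L_0^*$ and
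$Q=\a\S_0-\S_0\a^*$ solve
\[
\dot Q=-aQ-Qa^*+2(bT-Tb^*).
\]
They agree at $t=0$, so \eqref{id0} holds for all $t$. Proposition
\ref{P2} and Corollary \ref{C} now give positivity and membership in
FG. By Theorem \ref{T1}, $S_n$ has the form \eqref{pauli} with a unit
vector $\vec S_n$.

Introduce the rational functions of $\l$
\[
\wh F=\frac{2P_+}{\l-i}+\frac{2P_-}{\l+i},\qquad
F_n=(\dot w_n+w_n\wh F)w_n^{-1},\qquad G_n=I-\frac{i}{\l}S_n .
\]
By \eqref{step}, $G_n=w_{n+1}(I-\frac{i}{\l}J)w_n^{-1}$. As $\wh F$
commutes with $J$, differentiation gives the zero curvature equation
\begin{equation}\label{zc}
\dot G_n=F_{n+1}G_n-G_nF_n .
\end{equation}

We claim that $F_n$ has no poles other than $\pm i$. By
\eqref{energy}, $w_n$ is unitary for real $\l\notin\s(\a)$. Hence
$w_n(\l)^{-1}=w_n(\bar\l)^*$, and this function has poles only in
$\s(\a^*)$. By \eqref{rec}, $\L_n$ also satisfies \eqref{dL}, which
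gives $\dot\L_n+\L_n\wh F=\frac12(\l-\a)\dot\L_n\wh F$. So, with
$C_n=\L_n^*\S_n^{-1}$, formulas \eqref{w} and \eqref{state} yield
\[
F_n=\big(I+\tfrac{i}{2}C_n\dot\L_n\big)\wh Fw_n^{-1}
+i\dot C_n\S_n(\l-\a^*)^{-1}\S_n^{-1}\L_n .
\]
Thus $F_n$ is analytic in $\BC_+\setminus\{i\}$. On $\BR$ the functions
$w_n$ and $w_n^{-1}$ are bounded, so they have no real poles for any
$t$. Neither has $\dot w_n$, whose Laurent coefficients are the
$t$-derivatives of those of $w_n$. So $F_n$ is analytic on $\BR$.
There $\dot w_nw_n^{-1}$ is skew Hermitian and $\wh F+\wh F^*$ is
scalar, whence
\[
F_n(\l)+F_n(\bar\l)^*=\frac{4\l}{\l^2+1}\,I
\]
identically. This gives analyticity in $\BC_-\setminus\{-i\}$ and
proves the claim.

At $\pm i$ the functions $w_n$, $w_n^{-1}$ and $\dot w_n$ are analytic,
and $F_n(\infty)=0$. By Liouville's theorem,
\[
F_n=\frac{V_n^+}{\l-i}+\frac{V_n^-}{\l+i},\qquad
V_n^\pm=2w_n(\pm i)P_\pm w_n(\pm i)^{-1}.
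\]
At $\l=\pm i$, identity \eqref{step} reads
$2w_{n+1}(\pm i)P_\mp=(I\mp S_n)w_n(\pm i)$. Therefore, for $n\ge1$,
\[
(I\mp S_n)V_n^\pm=0,\qquad V_n^\pm(I\mp S_{n-1})=0.
\]
Fix the sign, and write $I\pm S_n=2pp^*$ and $I\pm S_{n-1}=2qq^*$ with
unit vectors $p,q\in\BC^2$. Then $V_n^\pm$ is a multiple of $pq^*$.
Its trace is $2$, so $q^*p\ne0$. The product
$(I\pm S_n)(I\pm S_{n-1})$ is a multiple of $pq^*$ as well, with trace
$2k_n=4|q^*p|^2>0$. Comparing traces, we find
\[
V_n^\pm=k_n^{-1}(I\pm S_n)(I\pm S_{n-1}).
\]
The rule $[\vec s\,][\vec r\,]=(\vec s\cdot\vec r\,)I+i[\vec s\wedge\vec r\,]$
now gives
\[
V_n^++V_n^-=2I+2ik_n^{-1}[\vec S_n\wedge\vec S_{n-1}].
\]
The coefficient of $\l^{-1}$ in the expansion of \eqref{zc} at
infinity is
\[
-i\dot S_n=(V_{n+1}^++V_{n+1}^-)-(V_n^++V_n^-),
\]
and this is \eqref{ihm}. $\Box$

\medskip
The evolution of the Weyl function follows from Theorem \ref{T4}:
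in \eqref{phi} one replaces $\t_1$, $\t_2$ and $\S_0$ by
$e^{-2ta_+}\t_1$, $e^{-2ta_-}\t_2$ and $\S_0(t)$.

\end{document}
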